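\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Perfect Sampling for Loss Systems in Near-Linear Time at Every Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give perfect sampling algorithms for the steady state of the $GI/GI/C/C$ loss system whose running time is nearly linear in the size of the system. The earlier bound in the Quality-and-Efficiency-Driven (QED) regime, due to Blanchet and Dong, is sub-exponential and needs a large safety staffing. If the arrival rate is $\lambda$ and the service time has an exponential moment, our expected cost is $O((\lambda+C)\log(2C))$ for every safety staffing, positive or negative. There are corresponding bounds for every service time with finite variance. When the service distribution has a uniform component, the bounds hold uniformly over all $C\geq1$, overload included. For exponential, heavy-tailed Weibull and log-normal service times, the length of the simulated past is of the optimal order. Under a smoothness condition on the service tails we obtain the same complexity for loss networks of arbitrary topology in the QED regime.
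\end{abstract}

\section{Introduction}

We show that the steady state of a non-Markovian loss system can be sampled exactly at about the cost of generating the arrivals back to its oldest customer. This holds in the Quality-Driven (QD) regime, in the whole Quality-and-Efficiency-Driven (QED, or Halfin--Whitt) regime, and in overload.

A perfect sampler returns a draw from a stationary distribution with no initialization bias. Most such samplers descend from the Coupling From The Past (CFTP) method of Propp and Wilson \cite{PW}, in which one goes back in time until the present state no longer depends on the starting state. On unbounded spaces the possible starting states are confined by a dominating process \cite{KM}. The approach has been carried out for $M/G/c$ queues \cite{CK}, $GI/GI/c$ queues \cite{BDP} and generalized Jackson networks \cite{BC}.

Loss systems with Poisson arrivals have a product-form steady state \cite{Kelly}, but with renewal arrivals no such formula is available in general. Murdoch and Takahara \cite{MT} treated renewal arrivals with bounded service times. The closest work to ours is that of Blanchet and Dong \cite{BD}, whose bounds are, to our knowledge, still the best for many servers. They dominate the loss system by an infinite server queue and wait until that queue stays below capacity while its entire population is replaced. Let $s$ be the scale of the system and $\tau$ the length of the simulated past, and let the service time have a continuous distribution with all moments finite. They prove that, for every $\delta>0$,
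\[
E\tau=o(s^\delta)\ \text{ in the QD regime},\qquad \log E\tau=o(s^\delta)\ \text{ in the QED regime}
\]
\cite[Theorems 2 and 3]{BD}. The second bound requires $s+b\sqrt s$ servers with $b$ large enough. They give parallel statements for networks.

The gap between the two bounds comes from the length of the loss-free period, which must grow with $s$ when service times are unbounded. We use loss-free periods of bounded length only, and none at all in overload. To make this possible we allow a customer to receive different service times in copies of the system with different starting states.

Our contributions are the following.
\begin{itemize}
\item[1)] In the QED regime we replace $\log E\tau=o(s^\delta)$ by $E\tau=o(s^\delta)$, for every real $b$. More precisely, $E\tau=O(s^{1/(q-1)})$ with $q\geq2$ finite service moments, and $E\tau=O(\log s)$ with an exponential moment. The resulting costs are those proved in \cite[Theorem 1]{BD} for the infinite server queue alone. (See Theorem \ref{th:main}(a) and, for a lower bound, Proposition \ref{pr:low}.)
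\item[2)] If the service distribution has a uniform component, the same bounds hold uniformly in the number of servers. (See Theorem \ref{th:main}(b).)
\item[3)] The bounds extend to loss networks in the QED regime, for a class of service times that includes the phase-type and log-normal laws. (See Theorem \ref{th:net}.)
\end{itemize}

Several of our tools are borrowed. The comparison with an infinite server queue, and the sandwiching of an infinite product to locate the last large service time, come from \cite{BD}. Testing blocks of time for coalescence one at a time follows Wilson \cite{W1}, and our single-station tests are bounding chains in the sense of Huber \cite{Huber}. We use the multigamma coupler of Murdoch and Green \cite{MG} and Wilson's layered multishift coupler \cite{W2}. In overload we regard a loss system as an infinite server queue minus its blocked customers, a view that also underlies the fluid limits of Wang and Chakraborty \cite{WC}.

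Section \ref{sec:main} sets up the notation, explains the strategy and states the results, first for one station and then for networks. Section \ref{sec:alg} specifies the algorithms. Section \ref{sec:per} bounds their running times. The more routine proofs are in the Appendix.

\section{Basic strategy and main results}\label{sec:main}

We first reduce perfect sampling to the design of a coupling on one block of time. We then describe our couplings informally and state what they achieve.

\subsection{Description of the $GI/GI/C/C$ system}

Customers arrive according to a stationary renewal process with gaps distributed as $X/\lambda$, where $X>0$, $EX=1$ and $\lambda\geq1$. Service times are independent copies of a variable $V>0$ with distribution $F$ and tail $\bar F$. The offered load is $\rho=\lambda EV$. An arrival who finds all $C$ servers busy is lost. At a tie, departures precede arrivals. The state consists of the time since the last arrival and the multiset of residual service times, and it is a Markov process.

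We measure the service tail by a weight function.

\begin{assumption}\label{as:w}
There is a continuous nondecreasing $w:[0,\infty)\to[1,\infty)$ with $w(0)=1$ such that
\[
w(x+y)\leq w(x)w(y),\qquad \inf_{1\leq x\leq y}\frac{w(y)/y}{w(x)/x}>0,\qquad \int_0^\infty w(x)\bar F(x)\,dx<\infty .
\]
\end{assumption}

Such a weight exists if and only if $EV^2<\infty$. All our bounds are expressed through
\[
h(C)=\inf\{x\geq1:w(x)\geq C\}.
\]
In the following examples $\theta>0$ is small.
\begin{center}
\begin{tabular}{lll}
service time & $w(x)$ & order of $h(C)$\\ \hline
exponential moment & $e^{\theta x}$ & $\log C$\\
Weibull with shape $\alpha<1$ & $\exp(\theta x^\alpha)$ & $(\log C)^{1/\alpha}$\\
log-normal, $\mathrm{Var}(\log V)=v^2$ & $\exp\{(\log^2(e+\theta x)-1)/(2v^2)\}$ & $\exp(v\sqrt{2\log C})$\\
$EV^q<\infty$, $q\geq2$ & $(1+x)^{q-1}$ & $C^{1/(q-1)}$
\end{tabular}
\end{center}
Since $w(x)\leq w(1)^{x+1}$, we always have $\log C=O(h(C))$.

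\begin{assumption}\label{as:sim}
We can sample $X$ and its equilibrium distribution, evaluate $F$, and sample $V$ conditioned on an interval. An upper bound on $\int w\bar F$ is known.
\end{assumption}

Both assumptions are in force throughout. The \emph{cost} of an algorithm is the number of random variables, function evaluations, arrivals and departures that it handles. Keeping event lists in order adds a logarithmic factor in comparisons. Constants $c,c_1,\dots$ may depend on the distributions, on $w$ and on the fixed parameters of a theorem, but never on $\lambda$ or $C$.

\subsection{Blocks and coalescence}

The interval $(n-1,n]$ is called \emph{slot} $n$. A service time is \emph{long} if it exceeds $1$, and \emph{short} otherwise. We choose the unit of time so that $\bar F(1)>0$; a change of unit affects only constants. A long service cannot end in the slot in which it starts, so its value need not be chosen until the end of that slot.

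A \emph{block} consists of $2T$ slots, and within a block we use local time $(-T,T]$. Each block has its own randomness, independent of the arrivals and of other blocks. This includes, for each slot $n$ (and each route, in a network), two \emph{stacks} $(V_{n,k})_{k\geq1}$ and $(V'_{n,k})_{k\geq1}$ of independent copies of $V$ conditioned to be long. A stack entry with $k\leq C$ that exceeds $T/4$ is a \emph{giant}. An initial state is \emph{regular} if all its residual times are at most $T$, so that its customers have left by local time $0$.

\begin{definition}
A block rule uses the arrival epochs and the randomness of a block to move any initial state through the block. It also declares the block successful or not, without reference to the initial state. For $T$ larger than a constant it must satisfy the following.
\begin{itemize}
\item[(R1)] For fixed initial state and epochs, the trajectory has the law of the loss system.
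\item[(R2)] If there is no giant, every service started in the block lasts at most $T/2$.
\item[(R3)] In a successful block, all regular initial states lead to the same final residual times.
\item[(R4)] Given the epochs and the stacks, the expected cost is at most a constant times $CT$ plus a constant times the number of arrivals.
\end{itemize}
\end{definition}

For an initial state that is not regular, we always give the $k$th long customer admitted in slot $n$ the service time $V'_{n,k}$. It therefore suffices to define rules on regular states.

An arrival process is \emph{pinned at $z$} if it has an epoch at the deterministic time $z$ and independent gaps, distributed as $X/\lambda$, on both sides. The next proposition also covers the networks of Section \ref{sec:net}, whose interarrival times have finite variance. It is proved in Appendix \ref{app:cftp}.

\begin{proposition}\label{pr:cftp}
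Suppose that a block rule is successful with probability at least $p>0$ whenever $T\geq c_1h(C)$ and each arrival process is pinned at a time before the block. Then the system has a unique stationary distribution, and Algorithm I of Section \ref{sec:outer} samples it exactly. The length $\tau$ of the simulated past and the cost satisfy
\begin{equation}\label{eq:goal}
E\tau\leq c\,h(C),\qquad E[\mathrm{cost}]\leq c\,(\lambda+C)\,h(C),
\end{equation}
where $c$ also depends on $p$ and $c_1$.
\end{proposition}

\subsection{Basic strategy and main results for the $GI/GI/C/C$ system}

We certify the servers gradually. A server may be \emph{certified} at a moment when it is idle whatever the regular initial state. Arrivals try the certified servers first, so these form a loss system of their own, which does not depend on the initial state. A server never loses its certificate. It is therefore enough to certify a fixed fraction of the remaining servers in a bounded time, with probability bounded below.

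Up to critical load we do this during short periods in which nobody overflows the certified servers. Long services started by earlier overflow customers could stand in the way. However, if $D$ servers are uncertified, at most $D$ long overflow customers are admitted per slot. By assigning service times according to rank, we arrange that only $D$ stack entries per slot can matter. The obstruction thus shrinks together with $D$.

In overload the overflow is so steady that an uncertified server restarts soon after each departure. A shift coupling can then steer all possible histories of that server to a common departure time. For this we need the following condition.
\begin{itemize}
\item[(U)] $F$ dominates a positive multiple of Lebesgue measure on some interval.
\end{itemize}
It holds, for instance, if $F$ has a density that is positive and continuous at some point. When using (U) we assume that, given $V$, we can sample whether it came from this uniform component.

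\begin{theorem}\label{th:main}
In each of the following cases there are constants $\lambda_0$ and $c$ such that, for all $\lambda\geq\lambda_0$ and all $C\geq1$ in the stated range, the $GI/GI/C/C$ system has a unique stationary distribution, which can be sampled exactly within the bounds \eqref{eq:goal}.
\begin{itemize}
\item[(a)] $EX^2<\infty$, $X$ and $V$ are not both constant, and $C\geq\rho-\beta\sqrt\lambda$, where $\beta\geq0$ is any fixed number.
\item[(b)] $EX^2<\infty$, (U) holds, and $C$ is arbitrary.
\item[(c)] $\epsilon>0$ is fixed, and either $C\geq(1+\epsilon)\rho$, or (U) holds and $C\leq(1-\epsilon)\rho$.
\end{itemize}
\end{theorem}

Cases (c) and (a) include the hypotheses of Theorems 2 and 3 of \cite{BD}, respectively. The next result, proved in Appendix \ref{app:low}, shows how far back the present population reaches.

\begin{proposition}\label{pr:low}
Let $\lambda$ be large and let $x>0$ satisfy $\min(C,\lfloor\lambda/2\rfloor)\bar F(2x+1)\geq1$. In steady state, with probability at least $1/4$, some customer has been in service for at least $x$ units of time.
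\end{proposition}

If $C=O(\lambda)$ is large and $V$ is exponential, Weibull with shape below one, or log-normal, we can take $x$ of order $h(C)$. In these cases \eqref{eq:goal} is optimal up to a constant among samplers that generate the arrival stream back to the oldest customer present, as ours and that of \cite{BD} do. We claim no such lower bound for other samplers.

\begin{remark}
In steady state the ages of the at most $C$ customers present have expected sum $EV^2/2$ times the admission rate. So $EV^2<\infty$ is necessary for a sampler of this kind to have $E\tau<\infty$. Condition (U) cannot simply be dropped from (b) either. If $C=1$, $V=1$ and the arrivals are Poisson, each idle period has mean $1/\lambda$, and the system remembers its initial phase for a time of order $\lambda$.
\end{remark}

\subsection{Extensions and main results for the loss network}\label{sec:net}

Fix finitely many stations $j$, with capacities $C_j$, and finitely many routes $r$, each a nonempty set of stations. The routes have independent renewal arrivals with gaps $X^{(r)}/\lambda$ and service times $V^{(r)}$; the means $EX^{(r)}$ are arbitrary. A customer holds one server at every station of its route, and is lost if one of those stations is full. The state is recorded route by route. Put
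\[
\rho_j=\lambda\sum_{r\ni j}EV^{(r)}/EX^{(r)},\qquad C=\max_jC_j,
\]
and let Assumptions \ref{as:w} and \ref{as:sim} hold for all routes with a common $w$.

Certification breaks down here, because a customer who overflows at one station also uses other stations. Instead we confine the influence of the initial state to $O(\sqrt\lambda)$ departure times. We then hide these in the random fluctuations of the departures of customers who arrive during one short loss-free period. This requires the following property of the service distributions.
\begin{itemize}
\item[(S)] Either $F$ has bounded support, or on some half-line $[x_0,\infty)$ it has a positive, nonincreasing, twice differentiable density $f$ with $|f'|,|f''|\leq\Lambda f$ for a constant $\Lambda$, and $\int_{x_0}^\infty\bar F/\sqrt f<\infty$.
\end{itemize}
We assume that $f$ can be evaluated. Condition (S) holds for phase-type, gamma and log-normal laws, for Weibull laws with shape at most one, and for Pareto laws with index above three.

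\begin{theorem}\label{th:net}
Suppose that every route satisfies (S) and $0<\mathrm{Var}(X^{(r)})<\infty$. For every $\beta\geq0$ there are constants $\lambda_0$ and $c$ with the following property. If $\lambda\geq\lambda_0$ and $C_j\geq\rho_j-\beta\sqrt\lambda$ for all $j$, then the network has a unique stationary distribution, which can be sampled exactly within the bounds \eqref{eq:goal}.
\end{theorem}

The sub-exponential network bound of \cite{BD} needs a large safety staffing, but it does not need (S) or nonconstant interarrival times. We do not know whether \eqref{eq:goal} holds for networks without (S), or for overloaded networks. We have made no attempt to optimize constants.

\section{Detailed simulation algorithms}\label{sec:alg}

We give the outer algorithm and then three block rules. Property (R4) is evident from the description of each rule, so we verify (R1)--(R3).

\subsection{Simulation of the blocks}\label{sec:outer}

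Let $p$ and $c_1\geq1$ be as in Proposition \ref{pr:cftp}. Choose an integer $m$ with $(1-p)^{m/2}\leq1/4$, and put
\[
T_0=4\lceil c_1h(C)\rceil,\qquad T_k=2^{\lceil k/m\rceil}T_0,\qquad t_k=2(T_1+\dots+T_k).
\]
Block $k\geq1$ is $(-t_k,-t_{k-1}]$. The probability $q_k$ that it contains a giant is an explicit function of $F$, and $q_k\leq cCT_k\bar F(T_k/4)$. By Assumption \ref{as:w},
\begin{equation}\label{eq:giant}
\sum_{k\geq1}T_kq_k\leq cC\int_{h(C)}^\infty x\bar F(x)\,dx\leq cC\,\frac{h(C)}{w(h(C))}\leq cT_0 .
\end{equation}
Let $k^*$ be the largest index of a block with a giant, or $0$ if there is none.

\medskip\noindent\textbf{Algorithm I}
\begin{itemize}
\item[Step 1.] Draw $U$ uniformly on $(0,1)$ and set $k^*=\min\{k\geq0:U\leq\prod_{j>k}(1-q_j)\}$.
\item[Step 2.] For $k=1,2,\dots$, extend the stationary arrivals backwards through block $k$ and generate the randomness of that block given $k^*$. Stop at the first successful block $K>k^*$, and set $\tau=t_K$.
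\item[Step 3.] Start empty at time $-t_K$, apply the block rule to blocks $K,K-1,\dots,1$, and return the state at time $0$.
\end{itemize}

Step 1 is done by sandwiching. By \eqref{eq:giant}, omitting the factors with $j>i$ changes each product by at most $c2^{-i/m}$, with a known $c$. So $q_1,\dots,q_i$ determine $k^*$ except with probability $c(i+1)2^{-i/m}$, and the expected cost is bounded. In Step 2, blocks $k<k^*$ are unconditioned. In blocks $k>k^*$ the first $C$ entries of each stack are conditioned to be at most $T_k/4$. In block $k^*$ the position of the first giant has a truncated geometric law.

\subsection{Certifying servers up to critical load}\label{sec:A}

The following setup is shared by our two rules for a single station. The number of uncertified servers is $D(t)$. It is nonincreasing and equals $C$ before local time $0$. The block is successful if $D(T)=0$. An arrival who finds an idle certified server takes it and is called \emph{sure}. All other arrivals are \emph{overflow} customers.

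Each arrival carries an independent type, long with probability $\bar F(1)$, and a \emph{nominal} service time defined as follows.
\begin{itemize}
\item A short customer has an independent copy of $V$ conditioned to be short.
\item The $k$th long sure customer of slot $n$ has $V'_{n,k}$.
\item The $k$th long overflow customer of slot $n$, \emph{counted from the end of the slot}, has $V_{n,k}$.
\end{itemize}
Sure customers are served for their nominal times. In both rules, the classification of the customers of slot $n$ will depend neither on the initial state nor on the stacks of slot $n$. Hence the nominal service times are i.i.d.\ with law $F$ and independent of the epochs. For an integer parameter $L\geq1$ and integer $t$, define
\begin{equation}\label{eq:Y}
Y(t)=\sum_{n\leq t}\#\{k\leq D(n-1):\ n+V_{n,k}>t+L\}.
\end{equation}

\noindent\textbf{Procedure A}
\begin{enumerate}
\item Keep a list $\cL$. Every overflow customer of the block joins it on arrival and leaves it at its nominal departure time. At the end of slot $n$, delete all but the last $D(n-1)$ long overflow customers of that slot.
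\item From time $0$ on, lower $D$ to $|\cL|$ whenever $|\cL|<D$.
\item In the actual system, admit an overflow customer if a server is idle. A short one is served for its nominal time. The $k$th long overflow customer \emph{admitted} in slot $n$, counted from the end of the slot, is served for $V_{n,k}$.
\end{enumerate}

\begin{lemma}
Procedure A is a block rule.
\end{lemma}

\begin{proof}
Admissions in slot $n$ do not depend on the stacks of that slot, and the admitted long customers receive distinct entries with index at most $C$. This gives (R1) and (R2).

We show by induction over events that the actual system never holds more than $D$ customers who are not sure. This is trivial before time $0$, and by time $0$ the initial customers have left. An overflow customer arrives when $C-D$ sure customers are present, so its admission preserves the claim.

The long overflow customers admitted in slot $n$ are all present at time $n$, so there are at most $D(n-1)$ of them. The $k$th of them from the end arrives no later than the $k$th long overflow customer from the end, and its service time is the nominal time of the latter. It therefore leaves no later than the latter leaves $\cL$. Customers of the current slot and short customers are represented in $\cL$ by themselves. Thus at most $|\cL|$ overflow customers are present, and step 2 also preserves the claim. In particular, enough idle servers are available whenever $D$ is lowered. If $D(T)=0$, only sure customers are present at time $T$, which is (R3).
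\end{proof}

\subsection{Certifying servers in overload}

Assume (U). Choose the unit of time so that $F$ dominates $\gamma$ times Lebesgue measure on $(a,a+3]$, where $a\geq1$ is an integer and $\gamma>0$. A sample of $V$ from this component is called \emph{flagged}. Take $L\geq a+3$, let $n_*\geq L+1+a(a+2)$ be a multiple of $a+1$, and put
\[
L_1=L+a(a+1),\qquad \ell=L_1+n_*+a+1 .
\]
The \emph{rounds} are the intervals $(t,t+\ell]\subset(0,T]$ with $t$ a multiple of $\ell$. For such a round write $t'=t+L_1$. Let $O_n$ be the number of overflow customers in slot $n$, and $O'_n$ the number in its second half.

To each pair $(n,k)$ attach an independent sequence of samples of $V$, with their flags, and let $V_{n,k}$ be its first long term. In this rule the types and nominal times of overflow customers are used only in the analysis.

\medskip\noindent\textbf{Procedure B}
\begin{enumerate}
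\item At the start of the block, and at the times $t$, $t'$ and $t+\ell$ of each round, number the uncertified servers $1,\dots,D$ by increasing residual time.
\item The $k$th overflow customer in the second half of a slot takes uncertified server $k$, if it exists and is idle. In all other cases an overflow customer takes the idle uncertified server with the lowest number, and is lost if there is none.
\item The successive jobs that server $k$ starts in slot $n$ use the successive terms of the sequence $(n,k)$. An unflagged term is the service time. If a job starts at time $u$ with a flagged term $v$, it ends at the point of $(u+a,u+a+3]$ that is congruent to $n+v$ modulo $3$.
\item Call $k$ \emph{lucky} in a round if, for each $1\leq i\leq n_*$, the first term of the sequence $(t'+i,k)$ is flagged and lies in $(a,a+\frac12]$ when $a+1$ divides $i$, and in $(a+1,a+\frac32]$ otherwise. Certify server $k$ at time $t'+n_*+V_{t'+n_*,k}$ if $k$ is lucky and
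\begin{equation}\label{eq:elig}
k\leq\min\bigl\{D(t)-Y(t'),\ O'_{t'+1},\dots,O'_{t'+n_*}\bigr\}.
\end{equation}
\end{enumerate}
Thus $D$ changes only in the last slot of a round, at times determined by earlier slots.

\begin{lemma}
Procedure B is a block rule.
\end{lemma}

\begin{proof}
Each job uses a term not used before. For every $u$, step 3 turns a uniform $v\in(a,a+3]$ into a uniform service time on $(a,a+3]$. This gives (R1). A server starts at most one long job per slot, so a job on an uncertified server lasts at most $\max(a+3,V_{n,k})$. This gives (R2).

For (R3) we must show that a server is idle when it is certified. A job running on an uncertified server at time $t'$, with residual time above $L$, is unflagged and long. It is therefore counted in $Y(t')$. So a server $k$ satisfying \eqref{eq:elig} is free by time $t'+L$. By step 2 and \eqref{eq:elig}, if it is idle in the first half of a slot $t'+i$ with $1\leq i\leq n_*$, it starts a job in that slot. Its first job after $t'$ therefore starts in a slot $t'+i$ with $i\leq L+1$.

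A flagged term $v\leq a+2$ used in slot $n$ gives the departure time $n+v$, whatever the starting time. Hence, for lucky $k$, the job ends in the first half of slot $t'+i+a+1$ if $a+1$ divides $i$, and of slot $t'+i+a+2$ otherwise. The next job starts in that slot and is the first one there. After at most $a$ steps of length $a+2$, the index $i$ is a multiple of $a+1$ and is at most $n_*$. It then reaches $n_*$ in steps of length $a+1$. So the server completes a job exactly at time $t'+n_*+V_{t'+n_*,k}$.
\end{proof}

\subsection{Coupling the loss network}

Let $x_0\geq1$ be an integer and $\Lambda$ a constant that work in (S) for all routes. Take an integer $L\geq x_0+4$ exceeding every bounded support, and put $n_0=T-x_0-1$. Types and short service times are as in Section \ref{sec:A}. On each route, the $k$th long arrival of slot $n$, counted from the end, has nominal service time $V_{n,k}$. Let $Q_j(u)$ be the number of customers of the block who are nominally present at station $j$ at time $u$, and set
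\[
b_n=\sum_j\ \sup_{n-1<u\leq n}(Q_j(u)-C_j)^+ .
\]
Note that $b_n$ does not depend on the stacks of slot $n$.

A \emph{cell of level $i$} is one of the $2^i$ equal subintervals of a slot after time $T$. For each route and each cell $I$ we keep a list of independent uniform points of $I$. An actual customer who receives the \emph{label} $I$ departs at the first unused point of this list. Steps 2--4 below are performed separately on each route with unbounded service times, and we drop the route index.

\medskip\noindent\textbf{Procedure C}

\smallskip\noindent\emph{1. Pairing.} On each route, the $k$th long customer admitted in slot $n$, counted from the end, has as its \emph{partner} the $k$th long arrival from the end. It receives the nominal service time of its partner, unless stated otherwise below. Short customers are their own partners.

\smallskip\noindent\emph{2. Suspects.} Let $1\leq n\leq T-L$, and let $A_1>\dots>A_N$ be the epochs of the long arrivals in slot $n$. Put $\kappa_k=\min\{1,\Lambda(A_k-A_{k+b_n})\}$ if $k+b_n\leq N$, and $\kappa_k=1$ otherwise. Then
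\begin{equation}\label{eq:kappa}
\textstyle\sum_k\kappa_k\leq(\Lambda+1)b_n .
\end{equation}
Suppose that the nominal departure time $y=A_k+V_{n,k}$ exceeds $T$. Declare this arrival a \emph{suspect} with probability $\kappa=\kappa_k$. Write $A=A_k$, and let $A'$ be the epoch of the actual customer paired with it, if there is one. If the arrival is not a suspect, that customer departs at $y$. If it is a suspect, let $J$ be the slot containing $y$ and put
\[
\varphi(z)=\frac{f(z-A')-(1-\kappa)f(z-A)}{\kappa\int_Jf(z'-A)\,dz'},\qquad z\in J .
\]
The actual customer departs in $J$ with sub-probability density $\varphi$. With the remaining probability it \emph{leaves early}, with a service time drawn from $F$ conditioned on $(T-A,T-A']$.

\smallskip\noindent\emph{3. Labels.} The last choice is implemented as follows. We show below that $\varphi$ is Lipschitz with constant $\Lambda'=(1+\Lambda)e^\Lambda$. On a cell $I\subset J$ of level $i$ with left end $z_I$, put $\varphi_i=(\varphi(z_I)-\Lambda'|I|)^+$, and let $\varphi_{-1}=0$. Then $\varphi_i\uparrow\varphi$. So $\varphi$ is a mixture of uniform laws on cells, with weights $c_I=|I|(\varphi_i-\varphi_{i-1})$, and $c_I\leq2\Lambda'|I|^2$ for $i\geq1$.

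Fix $i_0$ with $2\Lambda'2^{-i_0}\leq1$. For each suspect, independently of the initial state, draw at most one cell $I\subset J$ of level above $i_0$, each with probability $2\Lambda'|I|^2$. This cell and all cells in $J$ of level at most $i_0$ are the suspect's \emph{candidates}. The actual customer takes the drawn cell as its label with probability $c_I/(2\Lambda'|I|^2)$. Failing that, it takes a label of level at most $i_0$ or leaves early, with probabilities proportional to the weights $c_I$ and $1-\int_J\varphi$.

Let $u_I$ be the number of actual customers given label $I$ in this way. Let $\bar u_I$ be the number of suspects with candidate $I$. Then $u_I\leq\bar u_I$, and $\bar u_I$ does not depend on the initial state.

\smallskip\noindent\emph{4. Compensation.} Put $f_x=f(x_0+2+x)$. For a cell $I$ in slot $T+x$ with $1\leq x\leq T/4$, put
\[
r_I=\tfrac12f_0f_x|I|^{3/2}.
\]
The nominal departure time of an arrival in slot $n_0$ has density at least $f_x$ on slot $T+x$, for every $x\geq0$. Since $\sum_{x\geq0}f_x\leq1$ and $\sum_i2^{-i/2}<4$, its law dominates $\sum_I\frac12r_I(\mathrm{Unif}(I)+\mathrm{Unif}(T-1,T])$. By Bayes' rule we can therefore give each such arrival at most one \emph{mark}. The mark is $I$ with probability $r_I$, and given this mark the nominal departure is uniform on $I$ or on slot $T$, with probability $1/2$ each.

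Let $N_I$ customers have mark $I$, and let $Z_I$ of them depart nominally in $I$. Order these $Z_I$ at random, followed by the others at random. Draw a height uniformly between $0$ and the $\mathrm{Bin}(N_I,1/2)$ mass at $Z_I$. Let $\{\alpha_I,\dots,\alpha'_I\}$ be the set of integers whose mass exceeds this height. Let $Z_I(u)$ be the element of this set congruent to $Z_I-u$ modulo its size.

If $b_{n_0}=0$, give label $I$ to the first $Z_I(u_I)$ customers with mark $I$. The others depart in slot $T$, at their nominal time if it lies there and at a fresh uniform time if not. If $b_{n_0}>0$, ignore the marks.

\smallskip\noindent\emph{5. Test.} The block is successful if
\begin{itemize}
\item[(i)] no nominal service time exceeds $T/4$;
\item[(ii)] $b_n=0$ for $T-L<n\leq T$;
\item[(iii)] $Z_I-\bar u_I\geq\alpha_I$ for all routes and cells in step 4.
\end{itemize}

\begin{lemma}
Procedure C is well defined and is a block rule.
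\end{lemma}

\begin{proof}
We argue slot by slot. Up to time $T-1$, if an actual customer from a completed slot is present, then its partner is nominally present. Let $1\leq n\leq T-1$, and consider the last time in slot $n$ at which a long customer is lost because station $j$ is full. At that time $Q_j$ is at least $C_j$ plus the number of long customers so lost in the slot. Hence at most $b_n$ long customers are lost in slot $n$.

It follows that in step 2, when $k+b_n\leq N$, the actual customer exists and $A_{k+b_n}\leq A'\leq A_k$. In particular, every arrival in step 2 that is not a suspect is paired. Likewise, if $b_{n_0}=0$, all marked customers are admitted and are their own partners.

If $\kappa<1$, then $\Lambda(A-A')\leq\kappa$. Condition (S) gives, for $z\geq T$,
\[
(1-\kappa)f(z-A)\leq f(z-A')\leq f(z-A),\qquad |f'(z-A')-f'(z-A)|\leq\kappa f(z-A).
\]
Thus $\varphi\geq0$, $\int_J\varphi\leq1$ and $|\varphi'|\leq\Lambda'$. For $\kappa=1$ these three facts follow directly from (S).

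Apart from the common factor $1/\bar F(1)$, the actual departure time in step 2 has density $f(z-A')$ at $z>T$. Service times up to $T-A$ are unchanged. The remaining mass is $\bar F(T-A)-\bar F(T-A')$, and early leaving distributes it according to $F$. So the actual service time has the correct law.

In step 4, $Z_I$ is uniform on $\{\alpha_I,\dots,\alpha'_I\}$ given this set. Hence $Z_I(u)$ is $\mathrm{Bin}(N_I,1/2)$ for every $u$. The order of the marked customers is uniform and independent of $Z_I$, and $u_I$ is determined by earlier slots. So the marked customers again choose between $I$ and slot $T$ by independent fair coins. This proves (R1). An actual long service is at most a stack entry of index at most $C$ plus $2$, or at most $T/4+x_0+2$. This proves (R2).

In a successful block, (iii) gives $Z_I(u_I)=Z_I-u_I\leq Z_I$. The domination by partners then extends to time $T$, and by (ii) nobody is lost after time $T-L$. By (i), the customers of slots $n\leq0$ have left by time $T$, and all labels are cells of step 4. So the departure times after $T$ are of two kinds. The first are the nominal departure times after $T$ of the arrivals that are neither suspects nor marked. The second are the first $u_I+Z_I(u_I)=Z_I$ points in the list of each cell $I$. Neither kind depends on the initial state, which is (R3).
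\end{proof}

\section{Performance analysis}\label{sec:per}

It remains to verify the hypothesis of Proposition \ref{pr:cftp}. We fix one block, with arrivals pinned before it, and use local time. For the analysis we extend the block indefinitely to the left, with fresh randomness and with $D=C$. This can only increase $Y$ and $Q_j$. We bound the increased quantities and keep the same notation.

\subsection{Fluctuations of the nominal system}

Consider a single route. Let $Q(u)$ be the number of customers nominally present at time $u$. This is a $GI/GI/\infty$ queue. For integer $t\geq0$, let $\cF_t$ be generated by the epochs up to and including the first one after $t$, and by the randomness of all slots $n\leq t$. With $N_z$ the arrival process pinned at $z$, put
\[
\sigma=\sqrt\lambda+\sup_zE\sup_I\bigl|N_z(I)-\lambda|I|\bigr|,
\]
where $I$ ranges over subintervals of $[0,1]$. The next two lemmas are proved in Appendix \ref{app:fl}.

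\begin{lemma}\label{lm:fl}
We have $\sigma=o(\lambda)$, and $\sigma=O(\sqrt\lambda)$ if $EX^2<\infty$. For every slot $n$,
\[
E\sup_{n-1<u\leq n}|Q(u)-\rho|\leq c\sigma .
\]
\end{lemma}

The second lemma says that any prescribed slack of order $\sqrt\lambda$ appears with probability bounded below. If $X$ is constant and $V$ is not, we choose the unit of time so that $0<F(1)<1$.

\begin{lemma}\label{lm:slack}
Suppose that $EX^2<\infty$ and that $X$ and $V$ are not both constant. For every $\theta>0$ and integer $\ell\geq3$ there is $p_1>0$ with the following property. For large $\lambda$ and every integer $t\geq0$, there is an event $\cA$, independent of $\cF_t$ and the stacks, with $P(\cA)\geq p_1$ and
\[
E\Bigl[\,\sup_{n-1<u\leq n}\bigl(Q(u)-\rho+\theta\sqrt\lambda\,1\{n>t+2\}\bigr)^+\Bigm|\cA\Bigr]\leq c\sqrt\lambda\qquad(n\leq t+\ell).
\]
Here $c$ does not depend on $\theta$ or $\ell$. If $X$ is not constant, then $\cA$ depends only on the epochs. In that case, given $\cA$, every slot in $(t+2,t+\ell]$ has at least $\lambda/2$ arrivals with probability $1-o(1)$.
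\end{lemma}

\subsection{Coalescence time for the loss system (Proof of Theorem \ref{th:main})}

Old stack entries can still affect the uncertified servers. We therefore follow a discounted maximum of the past values of $D$. For integer $t$ put
\[
M(t)=\max_{j=0,1,\dots}\frac{D(t-j)}{w(j)},\qquad \epsilon_L=\sum_{j\geq0}\frac{w(j+1)\bar F(L+j)}{\bar F(1)} .
\]
The function $M$ is nonincreasing and $D\leq M$. By Assumption \ref{as:w}, $\epsilon_L\to0$ as $L\to\infty$.

\begin{lemma}\label{lm:stack}
Suppose $16e\epsilon_L\leq1$. For each integer $t$ there is an event $\cS_t$, depending only on the stacks, such that $P(\cS_t^c)\leq16e\epsilon_L$ and $Y(t)\leq M(t)/8$ on $\cS_t$.
\end{lemma}

\begin{proof}
For real $d>0$ let
\[
Y_d=\sum_{j\geq0}\#\{k\leq d\,w(j+1):V_{t-j,k}>L+j\}.
\]
This is nondecreasing in $d$, and it is a sum of independent indicators with mean at most $d\epsilon_L$. Let $\cS_t$ be the event that $Y_d\leq d/8$ for all $d>0$. If this fails at $d$ and $i=Y_d$, then $i\geq1$ and $Y_{8i}\geq i$. Therefore
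\[
P(\cS_t^c)\leq\sum_{i\geq1}\frac{(8i\epsilon_L)^i}{i!}\leq\sum_{i\geq1}(8e\epsilon_L)^i\leq16e\epsilon_L .
\]
Finally, $D(t-j-1)\leq M(t)w(j+1)$, so \eqref{eq:Y} gives $Y(t)\leq Y_{M(t)}$.
\end{proof}

For Procedure A we define rounds as for Procedure B, with $\ell=L+2$.

\begin{lemma}\label{lm:round}
Consider one of the following cases.
\begin{itemize}
\item[(A1)] Procedure A, under the hypotheses of Theorem \ref{th:main}(a).
\item[(A2)] Procedure A, with $C\geq\rho+\beta_0\sigma$.
\item[(B)] Procedure B, with (U) and $C\leq\rho-\beta_0\sigma$.
\end{itemize}
There are constants $L$, $\beta_0$, $p_0>0$ and $\epsilon_0\in(0,1/2]$ such that, for large $\lambda$ and every round $(t,t+\ell]$, with probability at least $3/4$,
\begin{equation}\label{eq:round}
P\bigl(D(t+\ell)\leq(1-\epsilon_0)M(t)\bigm|\cF_t\bigr)\geq p_0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Cases (A1) and (A2).} Let $\mathcal E$ be the event that $\cS_{t+2}$ occurs and $Q\leq C$ on $(t+2,t+\ell]$. On $\mathcal E$, just before an arrival in this interval, the number of sure customers plus $|\cL|$ is at most $C-1$. Since $D\leq|\cL|$, that arrival is sure. At time $t+\ell$ the list therefore holds only long customers retained from slots $n\leq t+2$. Hence
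\[
D(t+\ell)\leq Y(t+2)\leq M(t)/8\quad\text{on }\mathcal E.
\]
Choose $L$ so that $P(\cS_{t+2}^c)\leq1/16$. In case (A1), take $\cA$ from Lemma \ref{lm:slack} with $\theta>\beta$ so large that $cL/(\theta-\beta)\leq1/16$. In case (A2), let $\cA$ be the whole space and choose $\beta_0$ with $cL/\beta_0\leq1/16$, using Lemma \ref{lm:fl}. In both cases Markov's inequality gives $P(\mathcal E\mid\cA)\geq7/8$. Since $\cA$ is independent of $\cF_t$, we get $P(\mathcal E\mid\cF_t)\geq P(\cA)/2$ with probability at least $3/4$.

\smallskip
\emph{Case (B).} Put $\Delta=\rho-C+D(t)$. We show that the overflow in every half-slot in \eqref{eq:elig} is likely to be at least a constant times $\Delta$.

Let $H$ count the long overflow customers of slots $n\leq t$ whose rank $k$ from the end exceeds $D(n-1)$ and satisfies $n+V_{n,k}>t+L$. When the last long overflow customer of slot $n$ arrives, all the others of that slot are nominally present, and so are at least $C-D(n-1)$ sure customers. So the number of ranks above $D(n-1)$ is at most $\sup_{n-1<u\leq n}(Q(u)-C)^+$. This number is independent of the stacks of slot $n$. By Lemma \ref{lm:fl}, for $\beta_0\geq c$,
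\[
EH\leq\epsilon_L(\rho-C+c\sigma)\leq2\epsilon_L(\rho-C).
\]
Let $\eta=c_2\sigma$, and let $\mathcal E$ be the intersection of the following events:
\begin{itemize}
\item $\cS_t\cap\cS_{t'}\cap\{H\leq(\rho-C)/4\}$;
\item $|Q-\rho|\leq\eta$ throughout the round;
\item for each slot $n$ of the round and each $n'\in\{n+a+1,n+a+2\}$, at least $\gamma O_n/2-\eta$ overflow customers of slot $n$ depart nominally in the second half of slot $n'$.
\end{itemize}
A customer of slot $n$ departs nominally in that half-slot with probability at least $\gamma/2$. Whether it overflows is determined by the epochs, the earlier slots and the nominal times of earlier customers. So the count in the last event, minus its compensator, is a martingale with variance at most $c\lambda$. Choosing first $L$ and then $c_2$ large, we obtain $P(\mathcal E)\geq7/8$.

Suppose that $\mathcal E$ occurs and $D(t)>M(t)/2$. Then $Y(t)$ and $Y(t')$ are at most $D(t)/4$. Let $G(u)$ be the number of overflow customers nominally present at time $u$. On $(t,t'+n_*]$ there are exactly $C-D(t)$ certified servers, so $G\geq\Delta-\eta$ there. Moreover, $G$ increases only at overflow arrivals, when all certified servers are busy. Hence, from the first overflow of the round until time $t'+n_*$,
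\begin{equation}\label{eq:band}
\Delta-\eta\leq G\leq\Delta+\eta .
\end{equation}
At most $Y(t)+H\leq\Delta/4$ of the customers counted in $G(t+L)$ arrived by time $t$. If $\beta_0\geq4c_2$, there are therefore at least $\Delta/2$ overflow arrivals in $(t,t+L]$. Some slot $n_1$ in that interval has $O_{n_1}\geq\Delta/(2L)$.

By \eqref{eq:band}, the number of overflow arrivals in a later half-slot is at least the number of nominal overflow departures in it, minus $2\eta$. So, for $n\geq n_1$ and $n'\in\{n+a+1,n+a+2\}$ with $n'\leq t'+n_*$,
\[
O_{n'}\geq O'_{n'}\geq\gamma O_n/2-3\eta .
\]
Every integer $\geq a(a+1)$ is a sum of terms equal to $a+1$ or $a+2$. Iterating from $n_1$, we obtain for $t'<n\leq t'+n_*$
\[
O'_n\geq\frac{(\gamma/2)^\ell\Delta}{2L}-6\eta\geq\epsilon_1\Delta\geq\epsilon_1D(t),\qquad \epsilon_1=\frac{(\gamma/2)^\ell}{4L},
\]
provided that $\beta_0\geq6c_2/\epsilon_1$.

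Let $\mathcal E'$ be the event that $D(t)\leq M(t)/2$ or the right side of \eqref{eq:elig} is at least $\lceil\epsilon_1D(t)\rceil$. We have shown that $P(\mathcal E')\geq7/8$. So $P(\mathcal E'\mid\cF_t)\geq1/2$ with probability at least $3/4$.

The indices $k$ are lucky independently, with probability $\pi_0=(\gamma/2)^{n_*}$ each. Luck is independent of $\cF_t$ and $\mathcal E'$, because the overflow counts in \eqref{eq:elig} depend only on the arrivals and the certified servers. With probability at least $\pi_0/2$, at least a fraction $\pi_0/2$ of the first $\lceil\epsilon_1D(t)\rceil$ indices are lucky. This proves \eqref{eq:round} with $p_0=\pi_0/4$ and $\epsilon_0=\epsilon_1\pi_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lm:fl}, the cases of Lemma \ref{lm:round} cover the theorem. For part (b), use (B) when $C\leq\rho-\beta_0\sigma$, and otherwise use (A1) with $\beta$ so large that $\beta\sqrt\lambda\geq\beta_0\sigma$. For part (c), use $\sigma=o(\lambda)$.

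Call a round \emph{effective} if $D(t+\ell)\leq(1-\epsilon_0)M(t)$. There are $\nu=\lfloor T/\ell\rfloor$ rounds. With probability at least $1/2$, \eqref{eq:round} holds for at least half of them. The number of effective rounds minus its compensator is a martingale with variance at most $\nu$. So, if $\nu\geq64/p_0^2$, at least $p_0\nu/4$ rounds are effective with probability at least $1/4$.

Let $d_i$ be the value of $D$ at the end of the $i$th effective round, and let $d_0=C$. Suppose that this round starts at $t$, and that $M(t)=D(t-j)/w(j)$. Let $i'$ be the number of effective rounds completed by time $t-j$. Then $D(t-j)\leq d_{i'}$. Also $j\geq i-1-i'$, because that many rounds end in $(t-j,t]$. Thus
\[
d_i\leq(1-\epsilon_0)\,d_{i'}/w(i-1-i').
\]
Repeat this until the index reaches $0$, say in $r$ steps. By submultiplicativity of $w$,
\[
d_i\leq\frac{C(1-\epsilon_0)^r}{w(i-r)}\leq C\max\Bigl\{(1-\epsilon_0)^{i/2},\frac1{w(i/2)}\Bigr\}.
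\]
By Assumption \ref{as:w} and the bound $\log C=O(h(C))$, this is less than $1$ once $i\geq c\,h(C)$. Since $d_i$ is an integer, it is then zero. So the block is successful with probability at least $1/4$ for $T\geq c_1h(C)$, and Proposition \ref{pr:cftp} applies.
\end{proof}

\subsection{Coalescence time for the loss network (Proof of Theorem \ref{th:net})}

Apply Lemma \ref{lm:slack} to each route, with its own arrival rate, $\ell=L+2$ and $t=T-\ell$. Let $\cA$ be the intersection of the resulting events. Its probability is at least a constant $p_2>0$. It depends only on the epochs, so conditioning on it does not change the law of the other randomness given the epochs. The lemma gives
\begin{equation}\label{eq:bn}
E[b_n\mid\cA]\leq c\sqrt\lambda\qquad(n\leq T),
\end{equation}
with $c$ independent of $L$ and $\theta$. By Markov's inequality it also shows that, given $\cA$, test (ii) fails with probability $O(L/\theta)$ for large $\theta$.

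We turn to test (iii) on a fixed route. A long arrival in slot $n\leq T-L$ departs nominally in slot $T+x$ with probability at most $f(T-n+x-1)/\bar F(1)$, even given the numbers $\kappa_k$. A suspect departing in that slot has a given cell $I$ of the slot as a candidate with probability at most $c|I|^2$. Summing over $n$ and using \eqref{eq:kappa} and \eqref{eq:bn},
\[
E[\bar u_I\mid\cA]\leq c\sqrt\lambda\,|I|^2\,\bar F(L+x-2).
\]

Condition on the epochs, on the slots before $n_0$, and on $N_I$. This fixes $\bar u_I$. The pair formed by $Z_I$ and its height is uniform under the graph of the binomial mass function. At each height, at most $\bar u_I$ values violate (iii). The largest binomial mass is at most $(N_I+1)^{-1/2}$, so (iii) fails at $I$ with probability at most $\bar u_I(N_I+1)^{-1/2}$.

If the route has $N$ arrivals in slot $n_0$, then $N_I$ is $\mathrm{Bin}(N,r_I)$, and $E(N_I+1)^{-1/2}\leq(Nr_I)^{-1/2}$. Given $\cA$, we have $N\geq\lambda/(2EX^{(r)})$ with probability $1-o(1)$. So, given $\cA$, test (iii) fails on this route with probability at most
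\[
o(1)+c\sum_{x\geq1}\frac{\bar F(L+x-2)}{\sqrt{f_x}}\sum_{i\geq0}2^i\,2^{-2i}\,2^{3i/4}.
\]
The sum over $i$ converges. The sum over $x$ tends to zero as $L\to\infty$, by (S) and dominated convergence.

Choose $L$, then $\theta$, then $\lambda_0$ large. Tests (ii) and (iii) then hold together with probability at least $p_2/2$. Since $\lambda=O(C)$, test (i) fails with probability at most
\[
c\lambda T\bar F(T/4)\leq cC/w(T/8).
\]
By Assumption \ref{as:w}, this is at most $p_2/4$ for $T\geq c_1h(C)$ with $c_1$ large. Proposition \ref{pr:cftp} now applies with $p=p_2/4$. \qed

\appendix

\section{Proof of Proposition \ref{pr:cftp}}\label{app:cftp}

The renewal measure of $X$ is bounded on intervals of unit length. So, for a process that is stationary or is pinned at or before time $t$, the wait $R$ from $t$ to the next epoch satisfies
\begin{equation}\label{eq:wait}
P(\lambda R>x)\leq c\sum_{j\geq0}P(X>x+j)\leq cE(X-x+1)^+ .
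\end{equation}

\emph{Running time.} Call a block \emph{deserted} if some route has no arrival in it. With a single route we also declare deserted blocks successful, since (R3) is then trivial. Call a block \emph{bad} if it has a giant, or is deserted and not successful. With a single route put $z_j=0$. Otherwise let $z_j$ be the bound from \eqref{eq:wait}, summed over routes, on the probability that block $j$ is deserted. Finite variances give $\sum_jT_jz_j\leq c$. Together with \eqref{eq:giant}, this shows that only finitely many blocks are bad.

Let $K_j$ be the least index above $j$ of a successful or deserted block. Condition on everything before block $i$ and on the first epoch of each route after its start. If block $i$ is not deserted, the arrivals in block $i-1$ are those of processes pinned before that block. So block $i-1$ is successful with conditional probability at least $p$, and bad with conditional probability at most $q_{i-1}+z_{i-1}$. Apply this to disjoint pairs of consecutive blocks, in order of time. For $k\geq j\geq1$ we get
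\[
P(j\text{ is bad},\,K_j>k)\leq(q_j+z_j)(1-p)^{(k-j)/2-1},\qquad P(K_0>k)\leq(1-p)^{k/2-1}.
\]
If $j$ is the largest bad index, or $0$ if there is none, then $K\leq K_j$. By the choice of $m$ and \eqref{eq:giant},
\[
ET_K\leq cT_0+c\sum_{j\geq1}T_j(q_j+z_j)\leq cT_0 .
\]
Since $\tau\leq4mT_K$, the first bound in \eqref{eq:goal} follows. The event $\{K\geq k\}$ is determined by $k^*$ and blocks $1,\dots,k-1$. Given these, block $k$ has $O(\lambda T_k)$ arrivals on average, by the bound on the renewal measure. The second bound now follows from (R4).

\emph{Exactness.} Let $k\geq K$, and start block $k$ from any regular state. By (R2) and $T_i/2\leq T_{i-1}$, the state is regular at the start of each of the blocks $k,\dots,K$. By (R3), the state at time $0$ is the output of the algorithm.

Let $\pi$ be the law of the output, and let $P_t$ be the transition semigroup. Let $\mu$ be any initial law under which the arrival ages are independent and in equilibrium. A state drawn from $\mu$ is regular for block $k$ with probability tending to one. By (R1), $\mu P_{t_k}\to\pi$ in total variation. Applying this to both $\mu$ and $\mu P_u$ gives $\pi P_u=\pi$. Applying it to a stationary $\mu$ gives $\mu=\pi$. (In a network, stationarity refers to independent stationary arrival processes, as in the model.) \qed

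\section{Proof of Lemma \ref{lm:fl} and Lemma \ref{lm:slack}}\label{app:fl}

\begin{proof}[Proof of Lemma \ref{lm:fl}]
For a process pinned at $0$, the mean of $\sup_{u\leq1}|N_0((0,u])-\lambda u|$ is $o(\lambda)$, by the strong law and uniform integrability. It is $O(\sqrt\lambda)$ if $EX^2<\infty$, by Doob's inequality and Wald's second identity. A pin at $z<0$ adds at most $1+E\min(\lambda R,\lambda)$. By \eqref{eq:wait} this is $o(\lambda)$, and it is bounded if $EX^2<\infty$. Pins at $z\geq1$ follow by reversing time, and pins inside $[0,1]$ by splitting the interval. This proves the claims about $\sigma$.

For integers $s\leq n$, let $Q_{\leq s}$ count only the customers who arrived by time $s$. We prove
\begin{equation}\label{eq:old}
E\sup_{n-1<u\leq n}\Bigl|Q_{\leq s}(u)-\lambda\int_{(u-s)^+}^\infty\bar F(x)\,dx\Bigr|\leq c\sigma ,
\end{equation}
which for $s=n$ is the assertion. Given the epochs, the mean of $Q_{\leq s}(u)$ is the average over $V$ of the number of arrivals in $(u-V,u\wedge s]$. This interval meets slot $n-j$ with probability at most $P(V>j-1)$. So the conditional mean contributes at most $\sigma(EV+2)$ to \eqref{eq:old}.

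The remainder is a sum of conditionally independent centered indicators of the events that a departure time exceeds $u$. Symmetrize it with random signs and order the customers by departure time. The supremum becomes the maximum of a simple random walk, with one step for each customer who arrived by time $s$ and departs after $n-1$. The expected number of steps is at most $c\lambda$. By Doob's inequality the remainder contributes at most $c\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:slack}]
Let $\theta'>0$ be a constant to be chosen. Suppose first that $X$ is not constant, and let $t+R$ be the first epoch after $t$. Let $\cA$ be the event that, for all $v\leq\ell$, the number of arrivals in $(t+R,t+R+v]$ is within $\sqrt\lambda$ of $(\lambda-\theta'\sqrt\lambda)v$. By Donsker's theorem for renewal processes, $P(\cA)$ is bounded below for large $\lambda$. On $\cA$, given the epochs, the mean number of customers who arrive after $t$ and are present at $t+v$ is at most
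\[
\lambda E(V\wedge v)-\theta'\sqrt\lambda\int_0^{(v-R)^+}\bar F(x)\,dx+2\sqrt\lambda+1 .
\]
If $R\leq1/2$ and $v\geq2$, the integral is at least $E(V\wedge1)$. Take $\theta'=\theta/E(V\wedge1)$. By \eqref{eq:wait}, $P(R>1/2)=o(1)$, so this event contributes at most $\sqrt\lambda$ for large $\lambda$. The last assertion of the lemma also follows.

If $X$ is constant, let $\cA$ be the event that, for all $v\leq\ell$, the number of long arrivals in $(t,t+v]$ is within $\sqrt\lambda$ of $(\lambda\bar F(1)-\theta'\sqrt\lambda)v$. Its probability is again bounded below by Donsker's theorem. On $\cA$, given the types, the corresponding mean is at most
\[
\lambda E(V\wedge v)-\theta'\sqrt\lambda\,g(v)+4\sqrt\lambda+2,\qquad g(v)=E[V\wedge v\mid V>1]-E[V\wedge v\mid V\leq1].
\]
Here $g\geq0$, and $g(v)\geq g(2)>0$ for $v\geq2$. Take $\theta'=\theta/g(2)$.

In both cases the fluctuation around the conditional mean is bounded by the symmetrization above. The expected number of steps is at most $c\lambda$, with $c$ independent of $\ell$ and $\theta$ once $\lambda$ is large. The customers who arrived by time $t$ are independent of $\cA$ and obey \eqref{eq:old}. Since $\lambda E(V\wedge v)+\lambda\int_v^\infty\bar F=\rho$, the lemma follows.
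\end{proof}

\section{Proof of Proposition \ref{pr:low}}\label{app:low}

Let $q$ be the probability in question, and let $n=\min(C,\lfloor\lambda/2\rfloor)$. With probability at least $1-q-o(1)$, everyone present at time $-x-1$ arrived after $-2x-1$, and there are at least $\lambda/2$ arrivals in $(-x-1,-x]$. Either all these arrivals are admitted, or the system is full at some time in that interval. In both cases at least $n$ customers are admitted in $(-2x-1,-x]$.

The first $n$ customers admitted after time $-2x-1$ have i.i.d.\ service times. With probability at least $1-e^{-1}$, one of these exceeds $2x+1$. If both events occur, that customer is present at time $0$ with age at least $x$. Hence $q\geq1-q-e^{-1}-o(1)$, and $q\geq1/4$ for large $\lambda$. \qed

\end{document}
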